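\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hn}{\mathbb H^n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
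\newcommand{\vp}{\varphi}
\newcommand{\bs}{\backslash}

\begin{document}

\title[The Range of Radon Transforms]{The Range of Radon Transforms over Lower-Dimensional Horocycles\\ in Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of the noncompact type and $U$ a connected unipotent subgroup of $G$. We describe the image of $C_c^\infty(X)$ under the Radon transform over the orbits of the conjugates of $U$. If $U$ contains no unipotent radical of a proper parabolic subgroup, the image is determined by one second order equation of Darboux type, without moment or symmetry conditions. Otherwise no system of linear differential equations determines it, and we find the missing conditions. For $d$-dimensional horospheres in $\hn$ with $d\le n-2$, the range is the kernel of an explicit invariant operator of order two.
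\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of the noncompact type, with Iwasawa decomposition $G=NAK$. The orbits in $X$ of the conjugates of $N$ are the horocycles of Gelfand and Graev \cite{GG}. Replacing $N$ by a smaller connected subgroup $U$ produces {\it lower-dimensional horocycles}. The model example is the family $\Xi_d$ of $d$-dimensional horospheres in the real hyperbolic space $\hn$.

Bray and Rubin \cite{BR} found existence conditions and inversion formulas for the Radon transform over $\Xi_d$. They end by observing that $\dim\Xi_d>n$ when $d<n-1$, and they raise the question of this overdeterminedness, which goes back to Gelfand \cite{Ge}. The question has two sides. One may look for small subfamilies that suffice for reconstruction, as proposed in \cite{BR}. One may also ask for all relations among the data, that is, for the range. This article settles the range problem for compactly supported smooth functions, for every $X$ and every $U$.

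The transform
\[
(R_Uf)(g,x)=\int_U f(gux)\,du,\qquad g\in G,\quad x\in X,
\]
satisfies the {\it Darboux equation}
\begin{equation}\label{darboux}
\Omega_g\Phi=\Delta_x\Phi,
\end{equation}
where $\Omega$ is the Casimir operator and $\Delta$ is the Laplace-Beltrami operator. We prove that, among functions $\Phi$ subject to the natural support and size conditions, {\it equation \eqref{darboux} characterizes the range of $R_U$ if and only if $U$ contains no unipotent radical of a proper parabolic subgroup}. In rank one this means just $U\ne N$. In the excluded cases no system of linear differential equations can characterize the range, and we give the nonlocal conditions that must be added.

When $U$ is normal in $AN$, as it is for $\Xi_d$, the statement simplifies. The data live on $G/U$, the size condition disappears, and \eqref{darboux} becomes $\square_U\vp=0$ for an explicit invariant operator $\square_U$ of order two. Under the above hypothesis the range is then exactly the kernel of $\square_U$ in $C_c^\infty(G/U)$.

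The prototype of such results is John's theorem \cite{J} on line integrals in $\R^3$. Its counterparts are known for $d$-planes in $\R^n$ (see Gonzalez \cite{Go}) and for totally geodesic submanifolds of $\hn$ (Ishikawa \cite{I1}). In these papers the range is given by a system of order two or by one invariant operator of order four. For $U=N$ the range was found by Helgason \cite{H73,H08}. It involves Weyl group symmetries, and his Paley-Wiener theorem is our main outside tool. Ishikawa \cite{I2} has proved range theorems for transforms between horocycle spaces $SO_0(m,n)/M'N$ with $M'$ compact, in which the group $N$ is not reduced. We know of no earlier range theorem of the present kind, even for $\Xi_d$. We have not seen the work of Morimoto and Kelly on generalized horocycle transforms that is mentioned in \cite{BR}.

Equation \eqref{darboux} is modeled on the classical equation for spherical means, which Helgason \cite{H59} studied on symmetric spaces. Our proof of its sufficiency has two parts. First, a maximum principle shows that every solution has a Fourier transform, which determines it and is unaffected by conjugating, degenerating or enlarging $U$. Second, for each simple root we deform $U$ into a subgroup of codimension one in $N$. There the equation yields a conservation law, in the spirit of the Maass-Selberg relations, and this law is Helgason's symmetry for that root.

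{\bf Plan of the paper.} Section 2 collects facts about symmetric spaces and a Liouville type lemma. In Section 3 we define the transform and study solutions of \eqref{darboux}. Section 4 contains the main results, Theorems \ref{main}, \ref{mainnormal}, and \ref{mainhyp}. Section 5 lists open problems.

\section{Preliminaries}

\subsection{Basic Definitions}

See \cite{H08,Kn} for the standard facts. Let $G$ be the identity component of the isometry group of $X$, let $K$ be the stabilizer of the origin $o$, and let $\fg=\fk+\fp$ be the Cartan decomposition, with involution $\theta$. The metric comes from a positive multiple $\cB$ of the Killing form, and $\langle Y,Z\rangle=-\cB(Y,\theta Z)$. The closed ball with center $x$ and radius $r$ is $B_r(x)$.

We use the customary symbols $\fa$, $\fn$, $\fg_\alpha$, $\rho$. The set of simple restricted roots is $\Pi$, and the reflections $s_\alpha$, $\alpha\in\Pi$, generate the Weyl group $W$. The centralizer of $A$ in $K$ is $M$, with identity component $M_0$ and Lie algebra $\fm$. We write $a^\lambda=e^{\lambda(\log a)}$, and $H_\lambda\in\fa$ is the vector dual to $\lambda\in\fa^*$.

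For $\alpha\in\Pi$, let $\fn_\alpha$ be the sum of the $\fg_\beta$ over the positive roots $\beta$ whose expansion contains $\alpha$. It is the nilradical of a maximal parabolic subalgebra. Since the simple root spaces generate $\fn$, it is also the ideal of $\fn$ generated by $\fg_\alpha$.

Fix orthonormal bases $\{H_i\}$ of $\fa$, $\{Z_l\}$ of $\fm$, and $\{E_j\}$ of $\fn$, with $E_j\in\fg_{\alpha_j}$. Put
\[
\bar E_j=-\theta E_j,\qquad K_j=E_j-\bar E_j\in\fk,\qquad\text{so that}\quad [E_j,\bar E_j]=H_{\alpha_j}.
\]
Elements of the enveloping algebra $\cU(\fg)$ act on functions on $G$ by right derivatives, $(YF)(g)=\frac{d}{dt}F(g\exp tY)|_{t=0}$. Left derivatives are written $(\ell(Y)F)(g)=\frac{d}{dt}F(\exp(-tY)g)|_{t=0}$. The Casimir operator is
\begin{equation}\label{cas}
\Omega=\sum_i(H_i+\rho(H_i))^2-|\rho|^2-\sum_lZ_l^2+2\sum_j\bar E_jE_j .
\end{equation}
If $\{V_i\}$ and $\{Y_j\}$ are orthonormal bases of $\fp$ and $\fk$, then also
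\begin{equation}\label{cas2}
\Omega=\sum_i\ell(V_i)^2+\Omega_K,\qquad \Omega_K=-\sum_j\ell(Y_j)^2 .
\end{equation}

We identify $X$ with the group $S=NA$ by $s\mapsto so$. The left-invariant fields $H_i$, $\sqrt2E_j$ on $S$ form an orthonormal frame. We have $dx=a^{-2\rho}dn\,da$ and
\begin{equation}\label{lap}
\Delta=\sum_i(H_i-\rho(H_i))^2-|\rho|^2+2\sum_jE_j^2 .
\end{equation}
For $\lambda\in\fa^*_{\mathbb C}$ the function $e_\lambda(nao)=a^{\rho+\lambda}$ satisfies
\[
\Delta e_\lambda=\nu(\lambda)e_\lambda,\qquad \nu(\lambda)=\langle\lambda,\lambda\rangle-|\rho|^2,
\]
where the inner product is extended bilinearly.

\begin{lemma}\label{Mgen}
The group $M$ is generated by $M_0$ and the groups $M\cap\exp(\R K_j)$ for which $\alpha_j\in\Pi$ and $\dim\fg_{\alpha_j}=1$.
\end{lemma}

\begin{proof}
The Bruhat cells form a CW decomposition of $K/M$ whose $1$-skeleton consists of the circles $\exp(\R K_j)M$ with $j$ as stated \cite{Wi}. These circles therefore generate $\pi_1(K/M)$. Since $K$ is connected, $\pi_1(K/M)$ maps onto $M/M_0$.
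\end{proof}

\subsection{The Fourier Transform}

For $f\in C_c^\infty(X)$ and for a function $v$ on $\fa^*_{\mathbb C}\times K$, put
\[
\tilde f(\lambda,k)=\int_Xf(kx)e_\lambda(x)\,dx,\qquad
(Pv)(\lambda,x)=\int_Kv(\lambda,k)\,e_{-\lambda}(k^{-1}x)\,dk .
\]
This is Helgason's Fourier transform, with $\lambda$ in place of $-i\lambda$.

\begin{theorem}[{\cite{H73}; \cite[Ch.~III, Theorem 5.1]{H08}}]\label{PW}
The map $f\mapsto\tilde f$ is a bijection from the smooth functions supported in $B_r(o)$ onto the smooth functions $v(\lambda,k)$ that are holomorphic in $\lambda$, right $M$-invariant in $k$, and satisfy
\begin{gather}
|v(\lambda,k)|\le C_m(1+|\lambda|)^{-m}e^{r|\operatorname{Re}\lambda|},\qquad m=0,1,\dots,\label{type}\\
(Pv)(s_\alpha\lambda,x)=(Pv)(\lambda,x)\label{sym}
\end{gather}
for all $\alpha\in\Pi$.
\end{theorem}

\subsection{A Liouville Type Lemma}

\begin{lemma}\label{liou}
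Let $\lambda\in\fa^*$ be real, and let $F\in C^\infty(G)$ satisfy $\Omega F=\nu(\lambda)F$ and $\Omega_KF=cF$, $c\ge0$. Suppose that
\[
|F(g)|\le C\,(qe_\lambda)(g^{-1}o),
\]
where $q$ is a positive smooth function on $X$ such that
\[
|\nabla q|+|\Delta q|\le C_0q,\qquad H_\lambda q\le-\kappa q,\qquad 2\kappa>c+(1+2|\rho|)C_0 .
\]
Then $F=0$.
\end{lemma}

\begin{proof}
Put $w=qe_\lambda$. Since $\nabla e_\lambda=e_\lambda H_{\lambda+\rho}$, we have
\[
\Delta w\le\big(\nu(\lambda)-2\kappa+(1+2|\rho|)C_0\big)w .
\]
The function $\sigma(x)=(1+\operatorname{dist}(o,x)^2)^{1/2}$ has bounded gradient and bounded Laplacian, and $|\nabla w|/w$ is bounded. Hence $w_\varepsilon=we^{\varepsilon\sigma}$ satisfies $\Delta w_\varepsilon<(\nu(\lambda)-c)w_\varepsilon$ for some $\varepsilon>0$. For $F_1(g)=w_\varepsilon(g^{-1}o)$ this inequality and \eqref{cas2} give
\[
\sum_i\ell(V_i)^2F_1<(\nu(\lambda)-c)F_1,\qquad \sum_i\ell(V_i)^2F=(\nu(\lambda)-c)F .
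\]
If $F\neq0$, we may assume that $F$ is real and somewhere positive. The quotient $F/F_1$ tends to zero at infinity, so it attains a maximum $t>0$ at some $g_0$. Then $F-tF_1$ has the maximum $0$ at $g_0$, whereas $\sum_i\ell(V_i)^2(F-tF_1)(g_0)>0$. This is impossible.
\end{proof}

\section{Definition and Basic Properties of the Transform}

\subsection{The Darboux Equation}

Every connected unipotent subgroup of $G$ is conjugate to a subgroup of $N$. From now on, $U=\exp\fu$ is a connected subgroup of $N$ with Haar measure $du$.

\begin{definition}
For $f\in C_c(X)$ we set
\[
(R_Uf)(g,x)=\int_Uf(gux)\,du .
\]
The space $\cD_U$ consists of the functions $\Phi\in C^\infty(G\times X)$ such that $\Phi(g,ux)=\Phi(g,x)$ for $u\in U$ and, for some nonnegative $\chi\in C_c(X)$,
\begin{equation}\label{dom}
|\ell(D)\Phi|\le C_D\,R_U\chi\qquad\text{for every }D\in\cU(\fg).
\end{equation}
A function $\Phi\in\cD_U$ that satisfies \eqref{darboux} is called a {\rm $U$-solution}.
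\end{definition}

The sets $gUx$ are exactly the orbits of the conjugates of $U$. Condition \eqref{dom} says that $\Phi$ and its left derivatives are bounded by multiples of the measure of the part of $gUx$ inside a fixed ball. It is the appropriate form of compactness of support; see Lemma \ref{normal}.

If $f\in C_c^\infty(X)$, then $R_Uf$ is a $U$-solution. Indeed, $\ell(D)R_Uf=R_U(\ell(D)f)$, and both $\Omega_g$ and $\Delta_x$ take $f(gux)$ to $(\Delta f)(gux)$.

\begin{remark}
Some size condition is needed. For $U=\{e\}$ and any $\gamma\in G$, the function $f(g\gamma x)$ satisfies \eqref{darboux}.
\end{remark}

Let $\Phi$ be a $U$-solution, with $\chi$ supported in $B_r(o)$. The space $U\bs X=(U\bs N)\times A$ carries the quotient measure $d\dot x=a^{-2\rho}d\dot n\,da$. The function $\Phi(g,\cdot)$ has compact support in $U\bs X$, locally uniformly in $g$. For a smooth $U$-invariant function $h$ on $X$ we put
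\begin{equation}\label{T}
\begin{split}
(Th)(g)&=\int_{U\bs X}\Phi(g,x)h(x)\,d\dot x\\
&=\int_{\chi(gx)>0}\frac{\Phi(g,x)}{(R_U\chi)(g,x)}\,\chi(gx)h(x)\,dx .
\end{split}
\end{equation}
The operator $\Delta$ is symmetric on $U\bs X$, so \eqref{darboux} and \eqref{dom} give
\begin{equation}\label{Test}
\Omega Th=T\Delta h,\qquad |\ell(D)Th(g)|\le C'_D\sup_{B_r(g^{-1}o)}|h| .
\end{equation}
We define the {\it Fourier transform} of $\Phi$ by
\begin{equation}\label{ft}
\tilde\Phi(\lambda,k)=(Te_\lambda)(k)=\int_Aa^{\lambda-\rho}\,da\int_{U\bs N}\Phi(k,nao)\,d\dot n .
\end{equation}
If $\Phi=R_Uf$, then $\tilde\Phi=\tilde f$.

Below we pass to the isotypic components of a function $F$ under left translations by $K$. These are averages of $F(k^{-1}g)$ against characters of $K$, and they are eigenfunctions of $\Omega_K$. Taking a component commutes with right derivatives. It also preserves estimates of the form $|\ell(D)F(g)|\le C_D\,w(g^{-1}o)$, $D\in\cU(\fg)$, up to the constants.

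\begin{proposition}\label{equiv}
Every $U$-solution satisfies
\[
(Te_\lambda)(gman)=a^{-\rho-\lambda}(Te_\lambda)(g),\qquad m\in M_0,\quad a\in A,\quad n\in N .
\]
\end{proposition}

\begin{proof}
Fix a $K$-type and let $F_\lambda$ be the corresponding component of $Te_\lambda$. It is entire in $\lambda$. By \eqref{Test},
\[
\Omega F_\lambda=\nu(\lambda)F_\lambda,\qquad |\ell(D)F_\lambda(g)|\le C_D\,e_{\operatorname{Re}\lambda}(g^{-1}o),
\]
locally uniformly in $\lambda$.

We first show that $E_jF_\lambda=0$, by downward induction on the height of $\alpha_j$. Write $g=k(na)^{-1}$, so that $g^{-1}o=nao$. The vector $\Ad(g^{-1})\Ad(k)E_j=\Ad(na)E_j$ equals $a^{\alpha_j}E_j$ plus root vectors of greater height. By the induction hypothesis,
\[
(E_jF_\lambda)(g)=-a^{-\alpha_j}\big(\ell(\Ad(k)E_j)F_\lambda\big)(g).
\]
For real $\lambda$ it follows that $|E_jF_\lambda(g)|\le C(qe_\lambda)(g^{-1}o)$, where $q(nao)=a^{-\alpha_j}$. Here $H_\lambda q=-\langle\lambda,\alpha_j\rangle q$, and $E_jF_\lambda$ has the same eigenvalues for $\Omega$ and $\Omega_K$ as $F_\lambda$. Lemma \ref{liou} gives $E_jF_\lambda=0$ when $\langle\lambda,\alpha_j\rangle$ is large. By analyticity this holds for all $\lambda$. Thus $F_\lambda$ is right $N$-invariant.

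Now write $F_\lambda(k\exp H)=e^{-(\rho+\lambda)(H)}v_\lambda(k,H)$. We regard $v_\lambda$ as a function on $\fa$ with values in a finite-dimensional isotypic subspace of $L^2(K)$. It is bounded, locally uniformly in $\lambda$. By \eqref{cas},
\begin{equation}\label{const}
\Big(\sum_i\partial_{H_i}^2-2\partial_{H_\lambda}-\sum_lZ_l^2\Big)v_\lambda=0 .
\end{equation}
The operator $\sum Z_l^2$ is self-adjoint. Hence, for real $\lambda$, the symbol $-|\xi|^2-2i\langle\xi,\lambda\rangle-\sum Z_l^2$ is invertible off the hyperplane $\lambda^\perp$. The Euclidean Fourier transform of $v_\lambda$ is therefore supported in $\lambda^\perp$.

Pair this Fourier transform with a test function supported near a point $\xi_0\ne0$. The result is entire in $\lambda$ and vanishes for real $\lambda$ near $\xi_0$, so it vanishes identically. Thus, for every $\lambda$, the Fourier transform of $v_\lambda$ is supported at the origin. Being bounded, $v_\lambda$ is independent of $H$. Now \eqref{const} gives $\sum Z_l^2v_\lambda=0$, so $v_\lambda$ is right $M_0$-invariant.
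\end{proof}

\begin{proposition}\label{uniq}
A $U$-solution with $\tilde\Phi=0$ vanishes identically.
\end{proposition}

\begin{proof}
Let $p$ be a real polynomial on $N$ that is invariant under left translations by $U$. Extend it to $S$ by $p(na)=p(n)$. For a word $I=(j_1,\dots,j_t)$ put $E_I=E_{j_1}\cdots E_{j_t}$ and $\alpha_I=\alpha_{j_1}+\dots+\alpha_{j_t}$. Then $E_Ip=a^{\alpha_I}p_I$, where $p_I$ is a polynomial of the same kind. Since $N$ is nilpotent, $p_I=0$ for all long words. Call the greatest length of a word with $p_I\ne0$ the order of $p$.

We prove by induction on the order $m$ that $T(pe_\lambda)=0$ for all $\lambda$. For $m=0$ the polynomial is constant, and Proposition \ref{equiv} applies. Let $m\ge1$. By \eqref{lap},
\[
\Delta(pe_\lambda)=\nu(\lambda)\,pe_\lambda+2\sum_jp_{(j,j)}\,e_{\lambda+2\alpha_j}.
\]
The $p_{(j,j)}$ have smaller order, so $F=T(pe_\lambda)$ satisfies $\Omega F=\nu(\lambda)F$. Put
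\[
q=\Big(\sum_{1\le|I|\le m}(E_Ip)^2\Big)^{1/2}.
\]
Some $p_I$ with $|I|=m$ is a nonzero constant, so $q>0$. The span of the functions $E_Ip$ in this sum is stable under all $H_i$ and $E_j$. Hence $|\nabla q|+|\Delta q|\le C_0q$ for some $C_0$. Moreover, $HE_Ip=\alpha_I(H)E_Ip$ for $H\in\fa$. Therefore $H_\lambda q\le-\kappa q$ whenever $\kappa>0$, $\lambda$ is real, and $\langle\lambda,\alpha\rangle\le-\kappa$ for all $\alpha\in\Pi$.

Let $g^{-1}o=so$ with $s\in S$. Since $Te_\lambda=0$, we have
\[
F(g)=T\big((p-p(s))e_\lambda\big)(g).
\]
Taylor's formula
\[
p(s\exp Y)-p(s)=\sum_{t=1}^m\frac{(Y^tp)(s)}{t!},\qquad Y\in\fn,
\]
shows that $|p-p(s)|\le Cq(s)$ on $B_r(so)$, with $C$ independent of $s$. So \eqref{Test} gives $|F(g)|\le C'(qe_\lambda)(g^{-1}o)$ for real $\lambda$. By Lemma \ref{liou}, each isotypic component of $F$ vanishes for $\lambda$ in an open subset of $\fa^*$, and hence for all $\lambda$. This completes the induction.

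A Malcev basis of $\fn$ through $\fu$ provides global polynomial coordinates on $U\bs N$ \cite[\S1.2]{CG}. So the functions $pe_\lambda$ with real $\lambda$ span an algebra that contains the constants and separates the points of $U\bs X$. The compactly supported function $\Phi(g,\cdot)$ is orthogonal to this algebra. It vanishes by the Stone-Weierstrass theorem.
\end{proof}

\subsection{Changing the Subgroup}

Multiplying $du$ and $\Phi$ by the same constant changes neither $T$ nor the constants in \eqref{dom}. Thus we may normalize Haar measures as we wish.

\begin{lemma}\label{change}
Let $\Phi$ be a $U$-solution, and let $U'=\exp\fu'$ be a connected subgroup of $N$. In each of the following cases there is a $U'$-solution $\Phi'$ with $\tilde\Phi'=\tilde\Phi$.

\noindent{\rm (i)} $U'=sUs^{-1}$ with $s\in S$.

\noindent{\rm (ii)} $\fu'=\lim_{j\to\infty}\Ad(s_j)\fu$ in the Grassmannian, with $s_j\in S$.

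\noindent{\rm (iii)} $U'\supset U$.
\end{lemma}

\begin{proof}
(i) Transport $du$ to $U'$, so that $(R_{U'}\chi)(g,x)=(R_U\chi)(gs,s^{-1}x)$. Then $\Phi'(g,x)=\Phi(gs,s^{-1}x)$ is a $U'$-solution with the same $\chi$ and $C_D$. If $s=na$, then \eqref{T} and Proposition \ref{equiv} give
\[
(T'e_\lambda)(g)=T(e_\lambda\circ s)(gs)=a^{\rho+\lambda}(Te_\lambda)(gs)=(Te_\lambda)(g).
\]

(ii) Give $U_j=s_jUs_j^{-1}$ and $U'$ the Haar measures that come from the Euclidean measures on their Lie algebras. Since $N$ acts properly on $X$, we have $R_{U_j}\chi\to R_{U'}\chi$ locally uniformly. Part (i) provides $U_j$-solutions $\Phi_j$ with $\tilde\Phi_j=\tilde\Phi$, and with $\chi$ and $C_D$ independent of $j$.

The operator $\sum\ell(V_i)^2-\Omega_K+\Delta_x$ is elliptic on $G\times X$. By \eqref{darboux}, each of its powers acts on the $\Phi_j$ as a fixed $\ell(D)$, and so gives a locally bounded sequence. By elliptic estimates, a subsequence of $\Phi_j$ converges in $C^\infty(G\times X)$. Its limit $\Phi'$ is a $U'$-solution. Dominated convergence in the second integral in \eqref{T} gives $\tilde\Phi'=\tilde\Phi$.

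(iii) Take $\Phi'(g,x)=\int_{U\bs U'}\Phi(g,u'x)\,d\dot u'$. The same integration takes $R_U\chi$ to $R_{U'}\chi$ and commutes with $\ell(D)$ and $\Delta_x$. Fubini's theorem in \eqref{ft} gives $\tilde\Phi'=\tilde\Phi$.
\end{proof}

\subsection{Normal Subgroups}

Suppose that $U$ is normal in $S$. Then $gUso=gsUo$ for $s\in S$, so the orbits in our family are all congruent. The transform reduces to
\[
\hat f(g)=\int_Uf(guo)\,du,\qquad \hat f\in C_c^\infty(G/U).
\]
Choose the basis $\{E_j\}$ so that each vector lies in $\fu$ or is orthogonal to $\fu$. Let $\sum'$ denote summation over the vectors of the second kind. Put $\rho'=\frac12\sum'\alpha_j$ and $\rho_U=\rho-\rho'$, and define
\begin{equation}\label{box}
\square_U=\sum_lZ_l^2+2\,{\sum_j}'E_jK_j-4\langle\rho_U,\rho'\rangle .
\end{equation}

\begin{lemma}\label{normal}
Let $U$ be normal in $S$. Then $\square_U$ is a $G$-invariant differential operator on $G/U$. The formula
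\begin{equation}\label{Phiphi}
\Phi(g,nao)=a^{2\rho_U}\vp(gna)
\end{equation}
is a bijection between $U$-solutions and functions $\vp\in C_c^\infty(G/U)$ with $\square_U\vp=0$. It takes $R_Uf$ to $\hat f$.
\end{lemma}

\begin{proof}
For $s=na$, conjugation by $s$ transports $du$ to $a^{-2\rho_U}du$. Let $\Phi$ be a $U$-solution. By the proof of Lemma \ref{change}(i), $a^{2\rho_U}\Phi(gs,s^{-1}x)$ is a $U$-solution with the same Fourier transform. By Proposition \ref{uniq} it equals $\Phi$. This gives \eqref{Phiphi} with $\vp=\Phi(\cdot,o)$, and shows that $\vp$ is right $U$-invariant. Its support in $G/U$ is compact by \eqref{dom}.

Conversely, any $\vp\in C_c^\infty(G/U)$ defines an element of $\cD_U$ by \eqref{Phiphi}: choose $\chi$ with $\hat\chi\ge1$ on the support of $\vp$. By \eqref{lap}, equation \eqref{darboux} becomes $\Omega\vp=L\vp$, where
\begin{equation}\label{L}
L=\sum_i\big(H_i+(\rho-2\rho')(H_i)\big)^2-|\rho|^2+2\,{\sum_j}'E_j^2 .
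\end{equation}
Both $L$ and $\Omega$ act on functions on $G/U$. On such functions \eqref{cas} gives
\[
L-\Omega=\sum_lZ_l^2+2\,{\sum_j}'K_jE_j-4H_{\rho'}-4\langle\rho_U,\rho'\rangle .
\]
Since $[K_j,E_j]=H_{\alpha_j}$, this is $\square_U$.
\end{proof}

\section{Range Theorems}

We set
\[
\Pi_U=\{\alpha\in\Pi:\ \fn_\alpha\subset\fu\}.
\]
This set is empty if and only if $U$ contains no unipotent radical of a proper parabolic subgroup. Indeed, suppose that the nilradical of a proper parabolic subalgebra $\fq$ lies in $\fu\subset\fn$. Taking $\cB$-orthogonal complements, we get $\fq\supset\fm+\fa+\fn$. So $\fq$ is standard, and its nilradical contains some $\fn_\alpha$.

\subsection{A Conservation Law}

\begin{lemma}\label{codim1}
Let $\alpha\in\Pi$, let $E\in\fg_\alpha$ be a unit vector, and let $\fu$ be the orthogonal complement of $E$ in $\fn$. Let $\Phi$ be a $U$-solution.

\noindent{\rm (i)} The function $v=\tilde\Phi$ satisfies \eqref{sym} for the root $\alpha$.

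\noindent{\rm (ii)} If $\dim\fg_\alpha=1$ and $K_\alpha=E+\theta E$, then $\tilde\Phi$ is right invariant under $M\cap\exp(\R K_\alpha)$.
\end{lemma}

\begin{proof}
The group $U$ is normal in $S$, and $\rho'=\alpha/2$. We use the coordinates $ke^He^{yE}$ on $G/U$, in which the invariant measure is $e^{2\rho(H)}dk\,dH\,dy$. Let $\vp$ correspond to $\Phi$ by \eqref{Phiphi}. With a suitable normalization of $du$, formula \eqref{ft} reads
\begin{equation}\label{Psi}
\tilde\Phi(\lambda,k)=\int_\fa\Psi(k,H)e^{\lambda(H)}dH,\qquad
\Psi(k,H)=e^{\rho(H)}\int_\R\vp(ke^He^{yE})\,dy .
\end{equation}

(i) The formula $(\tau(na)\vp)(g)=a^{\rho_U}\vp(gna)$ defines a unitary representation of $S$ in $L^2(G/U)$. It commutes with $\Omega$, and $\Omega$ is symmetric on $C_c^\infty(G/U)$. By \eqref{L}, up to an additive real constant,
\[
L=\tau\Big(\sum H_i^2-H_\alpha+2E^2\Big),\qquad L^*=\tau\Big(\sum H_i^2+H_\alpha+2E^2\Big).
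\]
Take two solutions $\Phi_1,\Phi_2$. Since $L\vp_i=\Omega\vp_i$, for $s\in S$ we have
\begin{equation}\label{green}
(\tau(s)L\vp_1,\vp_2)=(\tau(s)\vp_1,\Omega\vp_2)=(L^*\tau(s)\vp_1,\vp_2).
\end{equation}
Consider the correlation function
\[
\Gamma(H,y)=(\tau(s)\vp_1,\vp_2),\qquad s=e^{H/2}e^{yE}e^{H/2}.
\]
It is smooth and compactly supported on $\fa\times\R$, because $S/U$ acts properly on $G/U$. In these coordinates, placing $\tau(H')$ or $\tau(E)$ next to $\tau(s)$, where $H'\in\fa$, amounts to applying
\[
\partial_{H'}\mp\tfrac12\alpha(H')\,y\,\partial_y\qquad\text{or}\qquad e^{\pm\alpha(H)/2}\partial_y .
\]
The upper signs refer to placing it on the right of $\tau(s)$, the lower signs to placing it on the left. Thus \eqref{green} becomes
\[
0=\big(-2y\,\partial_y\partial_{H_\alpha}-2\partial_{H_\alpha}+4\sinh\alpha(H)\,\partial_y^2\big)\Gamma
=-2\,\partial_y\big(y\,\partial_{H_\alpha}-2\sinh\alpha(H)\,\partial_y\big)\Gamma .
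\]
As $\Gamma$ has compact support, it is annihilated by the vector field
\[
y\,\partial_{H_\alpha}-2\sinh\alpha(H)\,\partial_y .
\]
In each plane $(H_0+\R H_\alpha)\times\R$, the trajectories of this field are the level sets of $|\alpha|^2y^2+4\cosh\alpha(H)$, which are ovals or a single point. Each is symmetric under $s_\alpha$. Hence
\begin{equation}\label{even}
\Gamma(s_\alpha H,y)=\Gamma(H,y).
\end{equation}

Write $\Gamma=(\tau(e^{yE})\tau(e^{H/2})\vp_1,\tau(e^{-H/2})\vp_2)$ and integrate in $y$. This gives
\[
\int_\R\Gamma(H,y)\,dy=\int_K\int_\fa\Psi_1(k,H'+H/2)\,\overline{\Psi_2(k,H'-H/2)}\,dH'dk .
\]
Multiply by $e^{\lambda(H)}$, with $\lambda\in i\fa^*$, and integrate in $H$. By \eqref{Psi} and \eqref{even},
\[
\int_K\tilde\Phi_1(\lambda,k)\,\overline{\tilde\Phi_2(\lambda,k)}\,dk
\]
is invariant under $\lambda\mapsto s_\alpha\lambda$. For $\Phi_1=\Phi$ and $\Phi_2=R_Uf$, with any real $f\in C_c^\infty(X)$, this integral equals $\int_Xf(x)(P\tilde\Phi)(\lambda,x)\,dx$. So \eqref{sym} holds for imaginary $\lambda$, and by analyticity for all $\lambda$.

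(ii) In this case $M_0$ fixes $E$ and normalizes $U$. For $m\in M_0$, the function $g\mapsto\vp(gm)$ is again a compactly supported solution of $L\vp=\Omega\vp$. By \eqref{Psi} and Proposition \ref{equiv} it has the same Fourier transform as $\vp$. Proposition \ref{uniq} shows that $\vp$ is right $M_0$-invariant.

Next, $2\alpha$ is not a root, and $\fu$ is the nilradical of the parabolic subalgebra $\fm+\fa+\fn+\fg_{-\alpha}$. Hence $K_\alpha$ normalizes $\fu$, and $\langle\rho_U,\alpha\rangle=0$. The equation $\square_U\vp=0$ therefore reduces to $EK_\alpha\vp=0$. The function $K_\alpha\vp\in C_c^\infty(G/U)$ is independent of $y$, so it is zero. Thus $\vp$ is right invariant under $\exp(\R K_\alpha)$. Since $\Ad(m)E=\pm E$ for $m\in M$, the claim follows from \eqref{Psi}.
\end{proof}

\begin{proposition}\label{auto}
Let $U$ be any connected subgroup of $N$ and $\Phi$ a $U$-solution. Then $\tilde\Phi$ satisfies \eqref{sym} for every $\alpha\in\Pi\setminus\Pi_U$. If $\Pi_U=\emptyset$, then $\tilde\Phi$ is also right $M$-invariant.
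\end{proposition}

\begin{proof}
Let $\alpha\in\Pi\setminus\Pi_U$. The span of $\Ad(N)\fg_\alpha$ is $\fn_\alpha$, so $\Ad(n)\fu\not\supset\fg_\alpha$ for some $n\in N$. Hence $\Ad(n)\fu$ is orthogonal to a vector $E+E'\in\fn$, where $E\in\fg_\alpha$, $|E|=1$, and $E'\perp\fg_\alpha$.

Choose $H\in\fa$ with $\alpha(H)=1$ and $\beta(H)=2$ for the other simple roots. Then $\gamma(H)\ge2$ for every positive root $\gamma\ne\alpha$. The algebra $\Ad(e^{tH}n)\fu$ is orthogonal to
\[
e^t\Ad(e^{-tH})(E+E'),
\]
and this vector tends to $E$ as $t\to+\infty$. Along a sequence $t_j\to+\infty$, these algebras converge to a subalgebra of $\fn\cap E^\perp$. By Lemma \ref{change}(ii) and (iii), $\tilde\Phi$ is the Fourier transform of a solution for the group $\exp(\fn\cap E^\perp)$. So both conclusions of Lemma \ref{codim1} hold for $\tilde\Phi$. The last assertion now follows from Proposition \ref{equiv} and Lemma \ref{Mgen}.
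\end{proof}

\subsection{The Exceptional Case}

The next lemma shows that the symmetries attached to $\Pi_U$ cannot be detected by differential equations. Its proof adapts the usual Casimir argument for the irreducibility of a generic Verma module.

\begin{lemma}\label{sharp}
Let $\alpha\in\Pi_U$. There is a $U$-solution $\Phi$ with the following properties.

\noindent{\rm (i)} $\tilde\Phi$ is right $M$-invariant and satisfies \eqref{sym} for every simple root except $\alpha$, for which it fails.

\noindent{\rm (ii)} Every linear differential operator on $G\times X$ that annihilates $R_U(C_c^\infty(X))$ annihilates $\Phi$.
\end{lemma}

\begin{proof}
Define $Y\in\fa$ by $\alpha(Y)=1$ and $\beta(Y)=0$ for the other simple roots. Take a nonzero $f\in C_c^\infty(X)$ with $f\ge0$, and put $\Phi=YR_Uf$, the derivative being taken in $g$.

Since $[Y,\fn]=\fn_\alpha\subset\fu$, the element $e^{tY}$ normalizes $U$ and commutes with $S$ modulo $\exp\fn_\alpha$. Hence
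\[
(R_Uf)(ge^{tY},so)=e^{-2t\rho(Y)}\int_Uf(guse^{tY}o)\,du,\qquad s\in S .
\]
It follows that $|\Phi|\le CR_U(|f|+|\nabla f|)$, and likewise for the left derivatives of $\Phi$. So $\Phi$ is a $U$-solution.

(i) By Proposition \ref{equiv}, $\tilde\Phi=-(\rho+\lambda)(Y)\tilde f$. The factor is invariant under $s_\beta$ for $\beta\ne\alpha$, but not under $s_\alpha$. Since $P\tilde f>0$ for real $\lambda$, we obtain (i).

(ii) Fix $(g_0,x_0)$. At this point a linear differential operator is a finite sum $\sum D_i\partial_i$, where $D_i\in\cU(\fg)$ and the $\partial_i$ are derivatives in $x$. Define distributions on $X$ by $w_i(h)=\partial_i\int_Uh(ux)\,du\,|_{x=x_0}$. With respect to the natural action of $\fg$ on $\cD'(X)$, it suffices to prove that
\begin{equation}\label{impl}
\sum D_iw_i=0\quad\Longrightarrow\quad\sum D_iYw_i=0 .
\end{equation}

Let $\fl$ be the centralizer of $Y$ in $\fg$. Write $\fl=\R Y\oplus\fl'$ with $\fl'\perp Y$, and put $\fq=\fl+\fn_\alpha$. Let $b(nao)=\langle Y,\log a\rangle-c_0$, with $c_0$ chosen so that $b(x_0)=0$. The derivative of $b$ along the Killing field of $Z\in\fq$ is $\cB(\Ad(n)Y,Z)=\cB(Y,Z)$. Thus multiplication by $b$ commutes with $\fl'+\fn_\alpha$, and its commutator with $Y$ is a nonzero constant.

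Let $\cW$ be the space of distributions killed by $\fn_\alpha$ and by some power of $b$. It is a $\fq$-module containing the $w_i$. Consider the induced module
\[
\mathcal I=\cU(\fg)\otimes_{\cU(\fq)}\cW=\cU(\theta\fn_\alpha)\otimes\cW=\bigoplus_{m\ge0}\mathcal I_m ,
\]
where $\mathcal I_m$ corresponds to the eigenvalue $-m$ of $\ad Y$ on $\cU(\theta\fn_\alpha)$. The operator $\eta=1\otimes Y$ is a $\fg$-endomorphism of $\mathcal I$, because $Y$ commutes with $\fq$ on $\cW$. So \eqref{impl} will follow once we know that the natural map $\mathcal I\to\cD'(X)$ is injective.

Suppose it is not. Since $\fn_\alpha$ lowers the degree, the kernel contains a nonzero vector killed by $\fn_\alpha$. The map is injective on $\mathcal I_0=\cW$. So this vector has a nonzero component $z\in\mathcal I_m$ with $m>0$, and $\fn_\alpha z=0$. Write
\[
\Omega=|Y|^{-2}Y^2+cY+\Omega'+2\sum_{E_j\in\fn_\alpha}\bar E_jE_j,\qquad \Omega'\in\cU(\fl').
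\]
We compute $\Omega z$ in two ways. On $\mathcal I_m$ the element $Y$ acts as $\eta-m$. On the other hand, $\Omega$ is central and so acts as $1\otimes\Omega$. Therefore
\[
\big(|Y|^{-2}(\eta-m)^2+c(\eta-m)+\Omega'\big)z=\big(|Y|^{-2}\eta^2+c\eta+1\otimes\Omega'\big)z .
\]
As $m\ne0$, this says that $\eta z=Qz$ for an operator $Q$ that commutes with $\mathbf b=1\otimes b$. Choose $t\ge0$ with $\mathbf b^tz\ne0$ and $\mathbf b^{t+1}z=0$. Then $\mathbf b^{t+1}Qz=0$, whereas $\mathbf b^{t+1}\eta z=(t+1)[\mathbf b,\eta]\mathbf b^tz\ne0$. This contradiction proves (ii).
\end{proof}

\subsection{The Main Results}

\begin{theorem}\label{main}
Let $X=G/K$ be a Riemannian symmetric space of the noncompact type, and let $U$ be a connected subgroup of $N$. The following are equivalent.

\noindent{\rm (a)} $U$ contains no unipotent radical of a proper parabolic subgroup of $G$.

\noindent{\rm (b)} $R_U$ is a bijection of $C_c^\infty(X)$ onto $\{\Phi\in\cD_U:\ \Omega_g\Phi=\Delta_x\Phi\}$.

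\noindent{\rm (c)} $R_U(C_c^\infty(X))$ is the common kernel in $\cD_U$ of some family of linear differential operators.

For arbitrary $U$, a function $\Phi\in\cD_U$ equals $R_Uf$ with $f\in C_c^\infty(X)$ if and only if it satisfies \eqref{darboux}, and $\tilde\Phi$ is right $M$-invariant and satisfies \eqref{sym} for $\alpha\in\Pi_U$. None of these symmetries \eqref{sym} can be omitted. The function $f$ is unique, and it is supported in $B_r(o)$ if and only if $\Phi(g,x)=0$ whenever $gUx$ misses $B_r(o)$.
\end{theorem}

\begin{proof}
We begin with the assertions about arbitrary $U$. The conditions are necessary, and $f$ is unique, by Theorem \ref{PW} and the identity $(R_Uf)^{\sim}=\tilde f$. The ``only if'' part of the support statement is obvious.

Let $\Phi$ satisfy the conditions. Take any $r$ such that $\Phi(g,x)=0$ whenever $gUx$ misses $B_r(o)$; such an $r$ exists by \eqref{dom}. The inner integral in \eqref{ft} is smooth on $K\times A$. It vanishes for $|\log a|>r$, because $\operatorname{dist}(o,nao)\ge|\log a|$. Hence $\tilde\Phi$ satisfies \eqref{type}. By Proposition \ref{auto} it satisfies \eqref{sym} for all simple roots. Theorem \ref{PW} provides a smooth $f$, supported in $B_r(o)$, with $\tilde f=\tilde\Phi$. The $U$-solution $\Phi-R_Uf$ has zero Fourier transform, so it vanishes by Proposition \ref{uniq}. No symmetry can be omitted, by Lemma \ref{sharp}(i).

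If (a) holds, then $\Pi_U=\emptyset$, and the $M$-invariance is automatic by Proposition \ref{auto}. This gives (b). Clearly (b) implies (c). If (a) fails, then $\Pi_U\neq\emptyset$, and Lemma \ref{sharp} shows that (c) fails.
\end{proof}

\begin{example}
Condition (a) holds for every connected subgroup of $[N,N]$. In rank one it holds for every $U\ne N$. It is not a mere count of parameters. In $\mathbb H^2\times\mathbb H^3$, products of a horocycle in the first factor and a $1$-horosphere in the second depend on $7>5$ parameters, and yet (a) fails.
\end{example}

Combining Theorem \ref{main} with Lemma \ref{normal}, we obtain the following. Here we use the fact that an ideal $\fu$ contains $\fn_\alpha$ if and only if it contains $\fg_\alpha$.

\begin{theorem}\label{mainnormal}
Let $U$ be normal in $AN$. The transform $f\mapsto\hat f$ maps $C_c^\infty(X)$ onto
\[
\{\vp\in C_c^\infty(G/U):\ \square_U\vp=0\}
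\]
if and only if $\fu$ contains no root space $\fg_\alpha$ with $\alpha$ simple. The transform is injective, and $f$ is supported in $B_r(o)$ if and only if $\hat f(g)=0$ whenever $gUo$ misses $B_r(o)$.
\end{theorem}

The dual transform is $\omega^\vee(go)=\int_K\omega(gk)\,dk$, where $\omega\in C^\infty(G/U)$. With suitably normalized measures, $\langle\hat f,\omega\rangle=\langle f,\omega^\vee\rangle$. This identity defines $\hat f$ for compactly supported distributions $f\in\mathcal E'(X)$.

\begin{corollary}\label{distr}
Let $U$ be normal in $AN$, and suppose that $\fu$ contains no simple root space. Then the image of $\mathcal E'(X)$ is the kernel of $\square_U$ in $\mathcal E'(G/U)$. The kernel of the dual transform is the closure of ${}^t\square_U\,C^\infty(G/U)$ in $C^\infty(G/U)$.
\end{corollary}

\begin{proof}
The equation $\square_U\hat f=0$ extends to distributions by continuity. Conversely, let $\vp\in\mathcal E'(G/U)$ satisfy $\square_U\vp=0$. For $h\in C_c^\infty(G)$, Theorem \ref{mainnormal} gives a unique $f_h\in C_c^\infty(X)$ with $\hat f_h=h*\vp$. When $h$ is supported in a fixed compact set, $f_h$ is supported in a fixed ball. By the closed graph theorem, the linear map $h\mapsto f_h$ is continuous.

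This map commutes with left translations, so $f_h=h*f$ for a distribution $f$ on $G$. Let $h$ run through an approximate identity. We find that $f$ is right $K$-invariant and compactly supported, and that $\hat f=\vp$. The second assertion follows from the first by the Hahn-Banach theorem.
\end{proof}

\subsection{The Real Hyperbolic Space}

Let $X=\hn$ and $G=SO_0(n,1)$, in the hyperboloid model of \cite{BR}, and let $\cB(Y,Z)=\frac12\operatorname{tr}YZ$. In terms of the matrix units $e_{ij}$, put
\[
J_{ij}=e_{ij}-e_{ji},\qquad N_i=e_{ni}-e_{in}+e_{n+1,i}+e_{i,n+1}\quad(1\le i\le n-1).
\]
Let $m=n-1-d$, and let $U$ be the subgroup generated by $N_{m+1},\dots,N_{n-1}$. It is normal in $AN$. By \cite[Section 2.2]{BR}, the space of $d$-horospheres is
\[
\Xi_d=G/M_dU,\qquad M_d=S(O(m)\times O(d)),
\]
and $\hat f$ is the $d$-horospherical transform. We regard functions on $\Xi_d$ as functions on $G$.

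\begin{theorem}\label{mainhyp}
Let $1\le d\le n-2$. A function $\vp\in C_c^\infty(\Xi_d)$ is the $d$-horospherical transform of a function $f\in C_c^\infty(\hn)$ if and only if
\begin{equation}\label{hyp}
\sum_{i=1}^m\Big(2N_iJ_{ni}+\sum_{j=m+1}^{n-1}J_{ij}^2\Big)\vp=md\,\vp .
\end{equation}
The same is true for compactly supported distributions.
\end{theorem}

\begin{proof}
There is one positive root $\alpha$, and $|\alpha|=1$. We may take $E_i=N_i/\sqrt2$, so that $K_i=\sqrt2J_{ni}$. For the $Z_l$ we take the $J_{ij}$ with $i<j\le n-1$. Those with $i,j\le m$ or $i,j>m$ annihilate $\vp$. Also $4\langle\rho_U,\rho'\rangle=md$. Thus \eqref{hyp} is the equation $\square_U\vp=0$. Since $\fu\ne\fg_\alpha$, Theorem \ref{mainnormal} and Corollary \ref{distr} apply.
\end{proof}

\begin{remark}
The necessity of \eqref{hyp} can be checked directly. By invariance it suffices to do so at $g=e$. The basic horosphere consists of the points $x(w)=(0,w,|w|^2/2,1+|w|^2/2)$, $w\in\R^d$. Apply the left-hand side of \eqref{hyp} to $g\mapsto f(gx(w))$. The second derivatives of $f$ cancel, and what remains is $-m\,w\cdot\nabla_w[f(x(w))]$. Its integral over $\R^d$ is $md\,\hat f(e)$.
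\end{remark}

\section{Conclusion}

For compactly supported smooth functions, we have found all relations among the integrals over lower-dimensional horocycles. Under condition (a) they all follow from the Darboux equation. In general, each unipotent radical $\exp\fn_\alpha$ contained in $U$ leaves one of Helgason's symmetries as an independent condition. Our proofs use the support hypothesis, and they depend on $K$ being compact. Two questions remain open.

\noindent{\bf Problem 1.} Describe the range on $L^p$ and on the Harish-Chandra Schwartz spaces. In particular, find the weakest decay under which \eqref{darboux} alone is sufficient.

\noindent{\bf Problem 2.} Decide whether Theorem \ref{main} has an analogue for homogeneous vector bundles over $X$ and for pseudo-Riemannian symmetric spaces.

\end{document}
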